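\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Optimal Approximations for Monotone $k$-Submodular Maximization with Label-Dependent Constraints}
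\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $k$-submodular maximization, each selected element receives one of $k$ labels. Constraints often depend on these labels. The basic example is a separate budget for each label, for which Ohsaka and Yoshida gave a $1/3$-approximation in 2015. We show that for monotone objectives and every fixed $k\ge2$, the optimal ratio for this problem in the value oracle model is
\[
\rho_k=\min\Big\{1-\frac1e,\ \frac{k}{2k-1}\Big\}.
\]
The same holds for a matroid constraint together with $O(1)$ knapsack constraints whose costs depend on the labels. Both results follow from a general theorem: the multilinear extension can be maximized within $\rho_k-\eps$, up to a small additive error, over \emph{any} convex set that admits linear optimization, in time polynomial in $n$, $k$ and $1/\eps$. The proof constructs, at each fractional point, a linear upper bound on the objective. It rests on a comparison with the optimum in which labels are inserted in an order that depends on the optimum, but are paid for in an order that does not.
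\end{abstract}

\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

Many selection problems ask both which elements to use and what to use each one for. Examples are 1) seeding a social network with samples of $k$ products, when each product has its own stock; 2) placing sensors of $k$ kinds, when a fixed number of each kind is available~\cite{OY15}; and 3) assigning impressions to $k$ advertisers with separate budgets~\cite{SEN23}. In each case, feasibility depends on the label that an element receives.

We describe a solution by a \emph{labeling} $\bs\in\{0,\dots,k\}^n$, where $s_i=0$ means that element $i$ is not selected. Write $\bs\preceq\bs'$ if $\bs'$ arises from $\bs$ by labeling more elements, and write $\bs^{i\gets j}$ for $\bs$ with its $i$-th entry set to $j$. A function $f\colon\{0,\dots,k\}^n\to\R_{\ge0}$ is \emph{monotone $k$-submodular} if
\begin{equation}\label{eq:def}
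f(\bs^{i\gets j})-f(\bs)\ \ge\ f(\bs'^{\,i\gets j})-f(\bs')\ \ge\ 0
\qquad\text{whenever }\bs\preceq\bs',\ s'_i=0,\ j\in[k].
\end{equation}
By a theorem of Ward and \v Zivn\'y~\cite{WZ16}, this agrees with the definition of Huber and Kolmogorov~\cite{HK12} for monotone functions.

For $k=1$, one theorem serves all constraints: continuous greedy maximizes the multilinear extension within the optimal factor $1-1/e$ over any polytope that admits linear optimization~\cite{CCPV11}. Only the rounding depends on the constraint. Huang, Wang and Zhou~\cite{HWZ} brought this approach to $k\ge2$. They defined the multilinear extension of a $k$-submodular function and obtained the ratio $1/2$ for monotone objectives under \emph{support constraints}, which restrict only the set of selected elements. This ratio is optimal in the limit $k\to\infty$. Without any constraint, the optimal ratio is $k/(2k-1)$, by the algorithm of Iwata, Tanigawa and Yoshida~\cite{ITY16} and the recent lower bound of Chen~\cite{Chen26}.

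Much less was known for constraints that involve the labels. Ohsaka and Yoshida~\cite{OY15} introduced \emph{individual size constraints}, which allow at most $B_j$ elements to receive label $j$, and showed that greedy is a $1/3$-approximation. Later work lowered the running time at the same ratio~\cite{Nie23}. To our knowledge, the optimal ratio was not known for any $k\ge2$.

\begin{table}[t]
\renewcommand\arraystretch{1.35}
\centering
\begin{tabular}{|l|c|c|}
\hline
Constraint (monotone objective) & Prior results & Our results\\
\hline
Any convex set (multilinear relaxation) & $\frac12-\eps$~\cite{HWZ}$^\dagger$ & $\rho_k-\eps$\\
\hline
Individual sizes, fixed $k$ & $\frac13$~\cite{OY15} & $\rho_k-\eps$\\
\hline
Individual sizes, any $k$, all $B_j=\Omega(\eps^{-2}\log\frac k\eps)$ & $\frac13$~\cite{OY15} & $\rho_k-\eps$\\
\hline
Matroid $+$ $O(1)$ label-dependent knapsacks & $0.3-\eps$~\cite{HWZ}$^\dagger$ & $\rho_k-\eps$\\
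\hline
\end{tabular}
\caption{Approximation ratios. In every row, $\rho_k$ is the best ratio attainable with polynomially many value queries. Results marked $^\dagger$ are stated for support constraints only.}
\label{tab:results}
\end{table}

\subsection{Our contributions}

Throughout, $k\ge2$ and
\[
\rho_2=1-\frac1e,\qquad \rho_k=\frac{k}{2k-1}\quad(k\ge3).
\]
Table~\ref{tab:results} lists our results. The first is the analogue of the continuous greedy theorem, with the optimal constant for every $k$.

\begin{theorem}[Informal, see Theorem~\ref{thm:frac}]
The multilinear extension $F$ of a monotone $k$-submodular function $f$ can be maximized within $\rho_k-\eps$ over any convex set that admits linear optimization, in time polynomial in $n$, $k$ and $1/\eps$.
\end{theorem}

The guarantee holds even against the concave closure of $f$. In particular it bounds the correlation gap: if a random labeling is replaced by one with the same marginals and independent entries, at least a $\rho_k$ fraction of the expected value remains.

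Rounding then gives the exact approximability of the discrete problems.

\begin{theorem}[Informal, see Theorem~\ref{thm:int}]
For every fixed $k\ge2$, monotone $k$-submodular maximization has a polynomial-time $(\rho_k-\eps)$-approximation under 1) individual size constraints, and 2) a matroid constraint together with $O(1)$ label-dependent knapsack constraints. In neither case can $\rho_k+\eps$ be attained with polynomially many value queries.
\end{theorem}

For $k\ge3$, these problems therefore have the same ratio as the unconstrained problem. For individual size constraints, the running time is $g(k,\eps)\cdot\mathrm{poly}(n)$ for some function $g$, and it is polynomial in $k$ when the budgets are at least logarithmic in $k$. We do not obtain time polynomial in $k$ when many labels have small budgets.

\subsection{Technical overview}

\paragraph{Linear upper bounds.}
At a fractional point $\by$, we look for an affine function that bounds $f$ from above on all labelings and has value at most about $F(\by)/\rho_k$ at $\by$. If $F(\by)$ is too small, this function increases from $\by$ toward every optimal solution, and online linear optimization can exploit this. Aggarwal~\cite{Agg26} used such inequalities, in the framework of~\cite{PA24}, for non-monotone $k$-submodular functions under support constraints. Our task is to construct one with the optimal constant.

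\paragraph{Challenges for label-dependent constraints.}
The analysis of~\cite{HWZ} deforms an optimal labeling $\bo$ into the algorithm's solution. Along the line $t\by+(1-t)\one_\bo$, and for a random $\bo$ with marginals $\by$, it charges the pair $(i,j)$ a total of $2-y_{i,j}$ times its contribution to $F(\by)$. Two difficulties arise.
\begin{enumerate}
\item A rare label is charged more than $2-1/k$. Under support constraints an algorithm may redistribute an element's probability among the labels. Under label-dependent constraints it may not, and $\by$ can be the only useful feasible point.
\item Elements that are rarely selected need the analysis that gives $1-1/e$. Elements that are always selected need the analysis that gives $k/(2k-1)$. Both kinds can interact in the same function.
\end{enumerate}

\paragraph{Technical idea: Separating insertion from payment.}
We insert the labels of $\by$ into $\bo$ along a clock $a\ge1$, and keep only a $1/a$ fraction of $\bo$ to make room for them. Mass inserted at time $a$ is charged $a$ times its marginal value (Lemma~\ref{lem:compare}). The main observation is that these marginal values can be bounded along \emph{any other} increasing path with the same endpoint (Lemma~\ref{lem:reorder}). The insertion order can therefore depend on the unknown $\bo$, while the charges involve only gradients along one path that the algorithm knows.

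We use this freedom to insert rare labels early, when insertion is cheap. The upper bound then separates into one ordinary differential equation for each element--label pair. These equations have suitable solutions because of a single scalar inequality (Lemma~\ref{lem:scalar}), and this is where $\rho_k$ appears.

\paragraph{Comparison with existing continuous approaches.}
The monotone analysis of~\cite{HWZ} does not use the form of the constraint. Combined with the rounding in Section~\ref{sec:int}, which uses standard tools, it would give $1/2-\eps$ in the settings of Table~\ref{tab:results}. The new ingredient that yields the optimal ratio is the upper bound of Section~\ref{sec:cert}.

\subsection{Other related works}

For $k=1$, the ratio $1-1/e$ is optimal already under a cardinality constraint~\cite{NW78,Von13}. It is also the correlation gap~\cite{CCPV07,ADSY10}. Our update direction is a weighted average of gradients along a path, as in the non-oblivious local search of Filmus and Ward~\cite{FW14}.

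For $k\ge2$ and monotone objectives, combinatorial algorithms attain $1/2$ under a matroid~\cite{Sak17} or a knapsack~\cite{Wang25} on the support. Recent work on support constraints has focused on non-monotone objectives~\cite{Agg26,CCG26,WWY26}. Soma~\cite{Soma19} attained $k/(2k-1)$ for the unconstrained online problem through online linear optimization. Online and streaming algorithms for individual size and knapsack constraints appear in~\cite{SEN23}. The preprint~\cite{ZL23} states the ratio $1-1/e$ for every $k$. Its proof evaluates $F$ outside its domain, and for $k\ge4$ the statement conflicts with the lower bound $(k+1)/(2k)$ of~\cite{ITY16}.

\section{Preliminaries}\label{sec:pre}

The function $f$ is monotone $k$-submodular and is given by a value oracle. We identify a labeling $\bs$ with its set of pairs $(i,s_i)$, $s_i\ne0$. Its indicator vector $\one_\bs$ lies in
\[
\Delta_k^n=\Big\{\bx\in\R_{\ge0}^{n\times k}:\ \sum_{j=1}^kx_{i,j}\le1\text{ for all }i\in[n]\Big\}.
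\]
We write $K=1/\rho_k$ and $M=\max_{i,j}\big(f(\zero^{i\gets j})-f(\zero)\big)$. We assume $M>0$, since otherwise $f$ is constant.

\paragraph{Constrained $k$-submodular maximization.}

\begin{problem}[Maximization with label-dependent constraints]\label{prob}
We are given a matroid on $[n]$ by an independence oracle, cost vectors $\mathbf w^1,\dots,\mathbf w^d\in\R_{\ge0}^{n\times k}$ with $d\ge1$, and budgets $B_1,\dots,B_d\ge0$. A labeling $\bs$ is feasible if $\{i:s_i\neq0\}$ is independent and $\ip{\mathbf w^r}{\one_\bs}\le B_r$ for all $r\in[d]$. The goal is to maximize $f$ over feasible labelings. We denote the optimal value by $\OPT$.
\end{problem}

Individual size constraints are the case where all sets are independent, $d=k$, and $w^r_{i,j}$ is $1$ for $j=r$ and $0$ otherwise. Allowing arbitrary costs $w^r_{i,r}$ gives individual knapsack constraints.

\paragraph{Continuous extensions.}

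\begin{definition}[Multilinear extension~\cite{HWZ} and concave closure]
For $\bx\in\Delta_k^n$, let $\bs\sim\bx$ be the random labeling with independent entries and $\Pr[s_i=j]=x_{i,j}$ for $j\in[k]$. The multilinear extension of $f$ is $F(\bx)=\E_{\bs\sim\bx}f(\bs)$. The concave closure $f^+(\bx)$ is the maximum of $\E f(\bs)$ over all random labelings with $\E\one_\bs=\bx$.
\end{definition}

Clearly $f^+\ge F$. We use the following properties, which come directly from~\eqref{eq:def}; see~\cite{HWZ}.

\begin{lemma}[Properties of the multilinear extension]\label{lem:basic}
We have $\partial_{i,j}F(\bx)=\E_{\bs\sim\bx}[f(\bs^{i\gets j})-f(\bs^{i\gets0})]\in[0,M]$. If $\bx\le\bx'$ in $\Delta_k^n$, then $\nabla F(\bx)\ge\nabla F(\bx')$. Consequently $F(t\bx)\ge tF(\bx)$ for $t\in[0,1]$, and
\begin{equation}\label{eq:concave}
\ip{\nabla F(\bx+\bh)}{\bh}\le F(\bx+\bh)-F(\bx)\le\ip{\nabla F(\bx)}{\bh}
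\qquad\text{if }\bh\ge\zero\text{ and }\bx,\,\bx+\bh\in\Delta_k^n.
\end{equation}
\end{lemma}

\section{Results for the multilinear relaxation}\label{sec:frac}

\begin{theorem}[Main theorem I]\label{thm:frac}
Let $\cP\subseteq\Delta_k^n$ be a nonempty compact convex set given by a linear optimization oracle, and let $\eps\in(0,1/4]$. There is a randomized algorithm that runs in time polynomial in $n$, $k$ and $1/\eps$ and returns $\bx\in\cP$ with
\[
\E F(\bx)\ \ge\ (\rho_k-3\eps)\max_{\bx^\star\in\cP}f^+(\bx^\star)-2\eps M .
\]
\end{theorem}

The set $\cP$ need not be down-closed. In our applications $M\le\OPT$, so the additive term is harmless. Taking $\cP=\{\bx\}$ and letting $\eps\to0$ gives the correlation gap bound $F(\bx)\ge\rho_kf^+(\bx)$.

\subsection{A linear upper bound for $k$-submodular functions}

The theorem rests on the following lemma, which we prove in Section~\ref{sec:cert}.

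\begin{lemma}[Linear upper bound]\label{lem:cert}
Let $\by\in\Delta_k^n$ have positive entries and satisfy $\sum_jy_{i,j}\le1-\eps$ for all $i$. There are $c\ge0$ and $\bG\in\R_{\ge0}^{n\times k}$ with the following properties.
\begin{enumerate}
\item[(a)] Every labeling $\bo$ satisfies $f(\bo)\le c+\ip{\bG}{\one_\bo}$.
\item[(b)] We have $c+\ip{\bG}{\by}\le(K+2\eps)F(\by)$.
\item[(c)] With $n(k+1)$ value queries, we can sample $\widehat\bG\in[0,2M/\eps^3]^{n\times k}$ with $\E\widehat\bG=\bG$.
\end{enumerate}
\end{lemma}

\subsection{Our algorithm}

Algorithm~\ref{alg:main} feeds the vectors $\widehat\bG$ to a version of the online Frank--Wolfe method of Hazan and Kale~\cite{HK12b}. Its parameters are
\[
D=\sqrt{2n},\qquad L=\frac{2M\sqrt{nk}}{\eps^3},\qquad
\delta=\frac{\eps^8}{81n^2k},\qquad \lambda=\frac{2L}{\delta^2D},\qquad T=\lceil\delta^{-5/2}\rceil .
\]
Here $D$ bounds the Euclidean diameter of $\cP$, and $L$ bounds $\|\widehat\bG\|_2$. We have not optimized the running time.

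\begin{algorithm}[ht]
\caption{Frank--Wolfe algorithm with linear upper bounds}\label{alg:main}
\DontPrintSemicolon
Choose any $\bx^1\in\cP$.\;
\For{$\tau=1,\dots,T$}{
 $\by^\tau\gets(1-2\eps)\bx^\tau+\frac{\eps}{nk}\one$, where $\one$ is the all-ones vector.\;
 Sample $\widehat\bG^\tau$ by Lemma~\ref{lem:cert} at the point $\by^\tau$.\;
 $\bv^\tau\gets\arg\max_{\bv\in\cP}\big\langle\widehat\bG^1+\dots+\widehat\bG^\tau-\lambda(\bx^\tau-\bx^1),\,\bv\big\rangle$.\;
 $\bx^{\tau+1}\gets(1-\delta)\bx^\tau+\delta\bv^\tau$.\;
}
\Return{$\bx^\tau$ for a uniformly random $\tau\in[T]$.}
\end{algorithm}

The next lemma is a standard regret bound. Appendix~\ref{app:regret} gives a short proof.

\begin{lemma}[Regret of the Frank--Wolfe steps]\label{lem:regret}
In every run of Algorithm~\ref{alg:main} and for every $\bx^\star\in\cP$, we have $\frac1T\sum_{\tau=1}^T\ip{\widehat\bG^\tau}{\bx^\star-\bx^\tau}\le\eps M$.
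\end{lemma}

\subsection{Proof of Theorem~\ref{thm:frac}: Performance analysis of Algorithm~\ref{alg:main}}

Each $\by^\tau$ satisfies the hypotheses of Lemma~\ref{lem:cert}. Let $c^\tau$ and $\bG^\tau$ be given by that lemma, and fix $\bx^\star\in\cP$. Averaging (a) over a distribution that attains $f^+(\bx^\star)$ gives
\[
f^+(\bx^\star)\le c^\tau+\ip{\bG^\tau}{\bx^\tau}+\ip{\bG^\tau}{\bx^\star-\bx^\tau}.
\]
Put $K'=(K+2\eps)/(1-2\eps)$. Since $c^\tau$ and $\bG^\tau$ are nonnegative and $(1-2\eps)\bx^\tau\le\by^\tau$, property (b) and Lemma~\ref{lem:basic} give
\[
c^\tau+\ip{\bG^\tau}{\bx^\tau}\le K'F(\by^\tau)\le K'\big(F(\bx^\tau)+\eps M\big).
\]
Given the first $\tau-1$ iterations, $\widehat\bG^\tau$ has expectation $\bG^\tau$. We average over $\tau$, take expectations and apply Lemma~\ref{lem:regret}. The output $\bx$ then satisfies
\[
f^+(\bx^\star)\le K'\big(\E F(\bx)+\eps M\big)+\eps M .
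\]
The theorem follows, because $1\ge1/K'\ge\rho_k(1-2\eps)(1-2\eps\rho_k)\ge\rho_k-3\eps$. \qed

\section{Proof of Lemma~\ref{lem:cert}: Constructing the linear upper bound}\label{sec:cert}

All paths in this section are absolutely continuous, and statements about their derivatives hold almost everywhere.

\subsection{Two inequalities for the multilinear extension}

In the first lemma, $\bz(a)$ is the mass inserted by time $a$, and $\bh(a)$ is the part of $\bo$ that is kept in addition.

\begin{lemma}[Comparison]\label{lem:compare}
Let $\bo$ be a labeling. Let $\bz,\bh\colon[1,\Lambda]\to\R_{\ge0}^{n\times k}$ be paths such that $\bz$ is nondecreasing, $\bh$ vanishes outside the pairs of $\bo$, and $\bz(a)+\bh(a)\in\Delta_k^n$ for all $a$. Suppose that every pair $e$ of $\bo$ satisfies
\begin{equation}\label{eq:keep}
z_e(1)+h_e(1)=1\qquad\text{and}\qquad\big(a\,h_e(a)\big)'=-a\,z_e'(a).
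\end{equation}
Then, with $\bar\bz=\bz(\Lambda)$,
\[
f(\bo)\le F(\bar\bz)+\ip{\nabla F(\bar\bz)}{\Lambda\bh(\Lambda)}+\int_1^\Lambda\big(F(\bar\bz)-F(\bz(a))\big)\,da .
\]
\end{lemma}

\begin{proof}
We have $(\bz+\bh)'\ge-\bh/a$ in every coordinate. On the pairs of $\bo$ this holds with equality by~\eqref{eq:keep}, and elsewhere it holds because $\bz$ is nondecreasing. Using $\nabla F\ge\zero$ and then~\eqref{eq:concave}, we get
\[
\big(aF(\bz+\bh)\big)'\ \ge\ F(\bz+\bh)-\ip{\nabla F(\bz+\bh)}{\bh}\ \ge\ F(\bz).
\]
Since $\bz(1)+\bh(1)\ge\one_\bo$, integration gives
\[
f(\bo)+\int_1^\Lambda F(\bz(a))\,da\ \le\ \Lambda F\big(\bar\bz+\bh(\Lambda)\big)\ \le\ \Lambda F(\bar\bz)+\ip{\nabla F(\bar\bz)}{\Lambda\bh(\Lambda)},
\]
where the last step is again~\eqref{eq:concave}. Rearranging proves the lemma.
\end{proof}

Our path $\bz$ will depend on $\bo$, so the algorithm cannot evaluate $F(\bz(a))$. The second lemma replaces these values by gradients along another path.

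\begin{lemma}[Reordering]\label{lem:reorder}
Let $\bx\colon[0,t]\to\Delta_k^n$ be a nondecreasing path with $\bx(0)=\zero$, and let $\zero\le\bz\le\bx(t)$. Then
\[
F(\bx(t))-F(\bz)\le\int_0^t\ \sum_{e:\ x_e(r)>z_e}\partial_eF(\bx(r))\,x_e'(r)\,dr .
\]
\end{lemma}

\begin{proof}
The coordinatewise maximum $\bx(r)\vee\bz$ is at most $\bx(t)$, so it lies in $\Delta_k^n$. It moves from $\bz$ to $\bx(t)$. Its coordinate $e$ has derivative $x_e'(r)$ when $x_e(r)>z_e$, and derivative zero otherwise. Integrate $\nabla F$ along this path and use $\nabla F(\bx(r)\vee\bz)\le\nabla F(\bx(r))$.
\end{proof}

\subsection{Insertion rates and payment schedules}

The following definitions are made separately for each element $i$, and we omit the index $i$. Write
\[
p=\sum_{j=1}^ky_j\le1-\eps,\qquad \eta_j=y_j/p\in(0,1).
\]
We use $l$ for the label that $\bo$ gives to the element, and $j$ for the label being inserted.

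\paragraph{Insertion rates.}
For $j\ne l$, let $\mu_{l,j}=1$ if $k=2$, and let
\begin{equation}\label{eq:mu}
\mu_{l,j}=\frac1{k-1}+\alpha\Big(\eta_j-\frac{1-\eta_l}{k-1}\Big),
\qquad\alpha=1-\frac1{(k-1)(k-2)},\qquad\text{if }k\ge3 .
\end{equation}
These numbers are positive, and $\sum_{j\ne l}\mu_{l,j}=1$. Define the rates $\sigma_{l,l}=1$ and $\sigma_{l,j}=(1-\eta_l)\mu_{l,j}/\eta_j$ for $j\ne l$. They satisfy
\begin{equation}\label{eq:rates}
\sum_{j\ne l}\eta_j\sigma_{l,j}=1-\eta_l .
\end{equation}
For $\xi\in[0,1]$, define
\begin{align*}
A_{l,j}(\xi)&=\big(1-p+p(1-\xi)^{1/\sigma_{l,j}}\big)^{\eta_l-1},\\
\bar A_j(\xi)&=1+\sum_{l=1}^ky_l\big(A_{l,j}(\xi)-1\big),\\
\pi_j(\xi)&=(1-p\xi)^{\eta_j}.
\end{align*}
The number $A_{l,j}(\xi)$ will be the time by which a $\xi$ fraction of $y_j$ has been inserted. The number $\bar A_j(\xi)$ is its average when $l$ is drawn according to $\by$, with time $1$ for $l=0$. Both functions are nondecreasing and take values in $[1,1/\eps]$. Also, $\pi_j$ takes values in $[\eps,1]$ and satisfies $\pi_j'=-y_jA_{j,j}$. Put
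\begin{equation}\label{eq:b}
b_j(\xi)=\frac{\bar A_j(\xi)+\pi_j'(\xi)}{\pi_j(\xi)}
=(1-p\xi)^{-\eta_j}\Big(1-p+p\sum_{l\ne j}\eta_lA_{l,j}(\xi)\Big),
\qquad H_j(\xi)=\int_0^\xi b_j .
\end{equation}
The rates~\eqref{eq:mu} are chosen to make the next inequality hold. Its proof is in Appendix~\ref{app:scalar}.

\begin{lemma}[Scalar inequality]\label{lem:scalar}
For every label $j$, we have $J_j:=\int_0^1e^{-H_j(\xi)}\,d\xi\ge\rho_k$.
\end{lemma}

\paragraph{Payment schedules.}
We next choose the path along which marginal values are measured.

\begin{lemma}[Existence of schedules]\label{lem:schedule}
For every label $j$ there is a continuously differentiable increasing bijection $\xi_j\colon[0,1]\to[0,1]$ such that $\xi_j'\le\eps^{-2}$ and
\[
\pi_j(\xi_j(t))+(1-t)\,\bar A_j(\xi_j(t))\,\xi_j'(t)\ \le\ (K+2\eps)\,\xi_j'(t)\qquad\text{for all }t\in[0,1].
\]
\end{lemma}

\begin{proof}
We omit the index $j$. Let $Q=\pi e^{-H}$. By~\eqref{eq:b}, $Q'=-\bar Ae^{-H}=-(\bar A/\pi)Q$. Define
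\[
R_0(\xi)=\frac1{J\,Q(\xi)}\int_\xi^1e^{-H}.
\]
Then $R_0(0)=1$ and $R_0(1)=0$, and differentiation gives $\bar AR_0-\pi R_0'=1/J$. Since $\bar A$ is nondecreasing,
\[
\bar A(\xi)\int_\xi^1e^{-H}\le\int_\xi^1\bar Ae^{-H}=Q(\xi)-Q(1)\le Q(\xi).
\]
Thus $\bar AR_0\le1/J$, and so $R_0'\le0$.

Let $R(\xi)=(1-\eps^2)R_0(\xi)+\eps^2(1-\xi)$. It decreases from $1$ to $0$ with $R'\le-\eps^2$. By Lemma~\ref{lem:scalar},
\[
\bar AR-\pi R'\le K+\eps^2(1/\eps+1)\le K+2\eps .
\]
Define $\xi(t)$ by $R(\xi(t))=1-t$, so that $\xi'=-1/R'\in(0,\eps^{-2}]$. Multiplying the last display by $\xi'$ gives the claimed inequality.
\end{proof}

\subsection{Completing the proof}

We restore the index $i$. Let $\bx(t)$ be the path from $\zero$ to $\by$ with $x_{i,j}(t)=y_{i,j}\,\xi_{i,j}(t)$, and write $g_{i,j}(t)=\partial_{i,j}F(\bx(t))$. Define $c=\int_0^1F(\bx(t))\,dt$ and
\begin{equation}\label{eq:G}
G_{i,l}=\int_0^1\Big[\pi_{i,l}(\xi_{i,l}(t))\,g_{i,l}(t)
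+(1-t)\sum_{j=1}^k\big(A_{i,l,j}(\xi_{i,j}(t))-1\big)\,x'_{i,j}(t)\,g_{i,j}(t)\Big]dt .
\end{equation}
These quantities are nonnegative and do not depend on $\bo$.

\paragraph{Proof of (a).}
Fix a labeling $\bo$ and a time $t\in[0,1]$. We construct paths for Lemma~\ref{lem:compare} with $\Lambda=1/\eps$ and $\bar\bz=\bx(t)$, one element at a time.

If $o_i=0$, let $z_{i,j}(a)=x_{i,j}(t)$ and $h_{i,j}(a)=0$ for all $a$ and $j$.

Now let $o_i=l\ne0$, and omit the index $i$. Let $\omega(a)$ be the largest $\omega\in[0,1]$ with $(1-p\omega)^{\eta_l-1}\le a$. Then $\omega(1)=0$, and $\omega(\Lambda)=1$ because $1-p\ge\eps$. Define
\[
z_j(a)=y_j\min\big\{\xi_j(t),\ 1-(1-\omega(a))^{\sigma_{l,j}}\big\}\quad(j\in[k]),
\qquad h_l(a)=\frac1a\,\pi_l\Big(\frac{z_l(a)}{y_l}\Big),
\]
and $h_j=0$ for $j\neq l$. These functions are continuous, monotone, and smooth except at finitely many points. We check the two remaining hypotheses of Lemma~\ref{lem:compare}.

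\emph{Condition~\eqref{eq:keep}.} We have $z_l(1)=0$ and $h_l(1)=1$. Moreover,
\[
(ah_l)'=-(1-pz_l/y_l)^{\eta_l-1}z_l' .
\]
Wherever $z_l'\ne0$, we have $z_l/y_l=\omega(a)<1$, so the power on the right equals $a$.

\emph{Membership in $\Delta_k^n$.} The function $\sigma\mapsto1-(1-\omega)^\sigma$ is concave for $\sigma>0$. By Jensen's inequality and~\eqref{eq:rates},
\[
\sum_{j\ne l}z_j\le p\sum_{j\ne l}\eta_j\big(1-(1-\omega)^{\sigma_{l,j}}\big)\le p(1-\eta_l)\,\omega .
\]
The definition of $\omega$ gives $1/a\le(1-p\omega)^{1-\eta_l}$. By the weighted AM--GM inequality,
\[
h_l\le(1-pz_l/y_l)^{\eta_l}(1-p\omega)^{1-\eta_l}\le1-z_l-p(1-\eta_l)\,\omega .
\]
Adding the two bounds gives $h_l+\sum_jz_j\le1$.

So Lemma~\ref{lem:compare} applies, and we evaluate its terms. At the final time, $z_j(\Lambda)=x_j(t)$ and $\Lambda h_l(\Lambda)=\pi_l(\xi_l(t))$. For the integral, we apply Lemma~\ref{lem:reorder} to each $\bz(a)$ and exchange the order of integration. Let $r\le t$. If $a\ge A_{l,j}(\xi_j(r))$, then $\omega(a)\ge1-(1-\xi_j(r))^{1/\sigma_{l,j}}$, and hence $z_j(a)\ge x_j(r)$. The set of $a\in[1,\Lambda]$ with $x_j(r)>z_j(a)$ therefore has length at most $A_{l,j}(\xi_j(r))-1$. For an element with $o_i=0$, this set is empty. We obtain
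\[
f(\bo)\le F(\bx(t))+\sum_{i:\,o_i\ne0}\Big[\pi_{i,o_i}(\xi_{i,o_i}(t))\,g_{i,o_i}(t)
+\int_0^t\sum_{j=1}^k\big(A_{i,o_i,j}(\xi_{i,j}(r))-1\big)x_{i,j}'(r)\,g_{i,j}(r)\,dr\Big].
\]
Integrating over $t\in[0,1]$ gives $f(\bo)\le c+\sum_{i:\,o_i\ne0}G_{i,o_i}$, which is (a).

\paragraph{Proof of (b).}
Integration by parts gives $c=f(\zero)+\sum_{i,j}\int_0^1(1-t)\,x'_{i,j}(t)\,g_{i,j}(t)\,dt$. We add $\sum_{i,l}y_{i,l}G_{i,l}$ and collect the coefficient of each $g_{i,j}(t)\ge0$:
\begin{align*}
c+\ip{\bG}{\by}
&=f(\zero)+\sum_{i,j}y_{i,j}\int_0^1\Big[\pi_{i,j}(\xi_{i,j}(t))+(1-t)\bar A_{i,j}(\xi_{i,j}(t))\,\xi'_{i,j}(t)\Big]g_{i,j}(t)\,dt\\
&\le f(\zero)+(K+2\eps)\sum_{i,j}\int_0^1x'_{i,j}(t)\,g_{i,j}(t)\,dt\tag*{(by Lemma~\ref{lem:schedule})}\\
&=f(\zero)+(K+2\eps)\big(F(\by)-f(\zero)\big)\ \le\ (K+2\eps)F(\by).
\end{align*}

\paragraph{Proof of (c).}
Draw $t\in[0,1]$ uniformly, and draw $\bs\sim\bx(t)$. Let $\widehat G_{i,l}$ be the integrand of~\eqref{eq:G} with each $g_{i,j}(t)$ replaced by $f(\bs^{i\gets j})-f(\bs^{i\gets0})$. This estimate is unbiased by Lemma~\ref{lem:basic}. Since $A_{i,l,j}\le1/\eps$ and $\sum_jx'_{i,j}\le\eps^{-2}$, it lies between $0$ and $M+M/\eps^3\le2M/\eps^3$. \qed

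\medskip
The coefficients in~\eqref{eq:G} do not involve $f$, and we have treated them as exact. They come from one-dimensional integrals of monotone functions bounded by $\eps^{-2}$, and from inverting a function with slope at most $-\eps^2$. A grid of polynomial size therefore makes the bias of $\widehat\bG$ smaller than $M$ times any given inverse polynomial in $n$, $k$ and $1/\eps$. The slack in the proof of Lemma~\ref{lem:regret} absorbs this bias.

\section{Results for individual size, knapsack and matroid constraints}\label{sec:int}

\begin{theorem}[Main theorem II]\label{thm:int}
Let $k\ge2$ and $\eps\in(0,1/4]$. There is a randomized algorithm that returns a feasible labeling $\bs$ with $\E f(\bs)\ge(\rho_k-\eps)\OPT$ and runs in time
\begin{itemize}
\item $(k/\eps)^{O(m)}\cdot\mathrm{poly}(n,k,1/\eps)$ under individual size constraints, where $m$ is the sum of the budgets below a threshold $B^\ast=O(\eps^{-2}\log(k/\eps))$, so that $m\le kB^\ast$;
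\item $(nk)^{O(d\eps^{-3}\log(d/\eps))}$, times a polynomial in the input size, for Problem~\ref{prob} in general.
\end{itemize}
For every fixed $k\ge2$ and $\eps>0$, no randomized algorithm with polynomially many value queries attains the ratio $\rho_k+\eps$, even under individual size constraints.
\end{theorem}

Two variants follow at once. First, raising all smaller budgets to $B^\ast$ gives the ratio $\rho_k-\eps$ in time polynomial in $k$, with each budget exceeded by at most $B^\ast$. Second, for fixed $k$ we can impose any condition on the vector of label counts, such as lower and upper quotas with a total size. We try each of the at most $(n+1)^k$ admissible vectors as budgets, and pad the output to those exact counts.

We use the following rounding lemma, proved in Appendix~\ref{app:round}. It combines the label sampling of~\cite{HWZ} with swap rounding~\cite{CVZ10}. Put
\[
\theta(d,\eps)=\frac{\eps^2}{2\ln(3d^2/\eps)} .
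\]
An instance of Problem~\ref{prob} has \emph{small costs} if $w^r_{i,j}\le\theta(d,\eps)B_r$ for all $r,i,j$. Its relaxation $\cP$ consists of the points $\bx\in\Delta_k^n$ such that $\ip{\mathbf w^r}{\bx}\le B_r$ for all $r$, and $(\sum_jx_{i,j})_{i\in[n]}$ lies in the matroid polytope. Linear optimization over $\cP$ takes polynomial time.

\begin{lemma}[Rounding scheme]\label{lem:round}
For an instance with small costs and a point $\bx\in\cP$, we can find in polynomial time a random feasible labeling $\bs$ with $\E f(\bs)\ge(1-\eps)F(\bx)-\eps\,\OPT$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
We prove the ratio $\rho_k-9\eps$ for $\eps\le1/36$, and the theorem follows by rescaling $\eps$. Let $\bo$ be an optimal labeling.

To \emph{forbid} a set of pairs, we set their costs to zero and erase them from every labeling before evaluating $f$ or returning it. The new objective still satisfies~\eqref{eq:def}. We always forbid the pairs whose element is a loop of the matroid.

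\emph{Small costs.} In an instance with small costs, each remaining pair is feasible on its own, so $M\le\OPT$. Theorem~\ref{thm:frac} and Lemma~\ref{lem:round} give the ratio $(1-\eps)(\rho_k-5\eps)-\eps\ge\rho_k-7\eps$. We reduce both problems to this case.

\emph{Individual size constraints.} We use a form of color coding~\cite{AYZ95}. Let $B^\ast=\lceil1/\theta(k,\eps)\rceil$, and call label $j$ \emph{scarce} if $B_j<B^\ast$. Independently for each element, reserve it for at most one scarce label, choosing each such label with probability $\eps/k$. A reserved element may receive only the label it is reserved for. An unreserved element may receive only labels that are not scarce. We forbid all other pairs.

The budgets of the scarce labels now form a partition matroid on the elements, and the other budgets are knapsack constraints with small costs. So we can solve the restricted instance within $\rho_k-7\eps$.

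With probability at least $(\eps/k)^m$, every element to which $\bo$ gives a scarce label is reserved for that label. Given this event, each other pair of $\bo$ is allowed independently with probability at least $1-\eps$. The conditional expectation of the restricted optimum is then at least $F((1-\eps)\one_\bo)\ge(1-\eps)\OPT$. We repeat the experiment $\lceil(k/\eps)^m\ln(1/\eps)\rceil$ times and keep the best output. The event occurs at least once with probability at least $1-\eps$. The ratio is thus at least $(1-\eps)^2(\rho_k-7\eps)\ge\rho_k-9\eps$.

\emph{A matroid and $d$ knapsacks.} We use partial enumeration as in~\cite{KST13}. Let $\theta=\theta(d,\eps)$ and $N=\lceil d/(\eps\theta)\rceil$. For each feasible labeling $\bu$ with at most $N$ pairs, form a residual instance on the elements that $\bu$ does not select. Its objective is $\bs\mapsto f(\bu\cup\bs)$. The matroid is contracted by the elements of $\bu$, and the budgets are reduced by the costs of $\bu$. We forbid every pair that costs more than $\theta$ times some residual budget. This instance has small costs. We solve it, and return the best labeling $\bu\cup\bs$ over all $\bu$.

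If $\bo$ has at most $N$ pairs, it is one of the labelings $\bu$. Otherwise, order the pairs of $\bo$ greedily by marginal value, and let $\bu$ consist of the first $N$. Each later pair has marginal value at most $\OPT/N$ with respect to $\bu$. At most $d/\theta$ of them are forbidden, because together they fit the residual budgets. The residual optimum is therefore at least $(1-\eps)\OPT$, and the ratio is at least $\rho_k-8\eps$.

\emph{Hardness.} Chen~\cite[Theorem~1.1]{Chen26} proved that for fixed $k\ge2$ and $\eps>0$, any randomized $(\frac k{2k-1}+\eps)$-approximation for unconstrained monotone $k$-submodular maximization needs exponentially many value queries. Taking all $B_j=n$ gives the claim for $k\ge3$. For $k=2$, let $f(\bs)=g(\{i:s_i=1\})$ for a monotone submodular function $g$. The problem is then to maximize $g$ under the cardinality constraint $B_1$, where the ratio $1-1/e+\eps$ needs superpolynomially many queries, even with randomization~\cite{NW78,Von13}.
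\end{proof}

\section{Conclusions and future works}

We have shown that the multilinear extension of a monotone $k$-submodular function can be maximized within the optimal factor $\rho_k$ over every convex set that admits linear optimization. For each fixed $k$, this determines the approximability of individual size constraints, and of label-dependent knapsack constraints combined with a matroid.

Two questions remain. The first is the optimal ratio in time polynomial in $k$ when many budgets are small, for example when all $B_j=1$. Theorem~\ref{thm:frac} applies there, but the fractional solution must be rounded to a bipartite matching, and our rounding is then exponential. The second concerns non-monotone objectives. The proof of Lemma~\ref{lem:compare} uses $\nabla F\ge\zero$, and under label-dependent constraints pairwise monotonicity cannot replace it, since all labels but one may have budget zero.

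\newpage
\appendix

\section{Proof of Lemma~\ref{lem:scalar}: The scalar inequality}\label{app:scalar}

Fix a label $j$ and write $\eta=\eta_j$. The rates $\sigma_{l,j}$ depend only on $(\eta_1,\dots,\eta_k)$. We keep this vector fixed, treat $p\in[0,1]$ as a variable, and write $b^{(p)}$ for the explicit expression for $b_j$ in~\eqref{eq:b}. Let $\kappa=1$ if $k=2$, and $\kappa=K=2-1/k$ if $k\ge3$. Put
\[
I(p)=\int_0^1(1-\xi)^\kappa\,b^{(p)}(\xi)\,d\xi .
\]
Steps 1 and 2 show that
\begin{equation}\label{eq:I}
I(p)\le\frac12\quad\text{if }k=2,\qquad\qquad I(p)\le\frac{K-1}{K}\quad\text{if }k\ge3 .
\end{equation}
Step 3 derives the lemma from these bounds.

\paragraph{Step 1: The case $p=1$.}
Here $A_{l,j}(\xi)=(1-\xi)^{-\eta/\mu_{l,j}}$ for $l\ne j$. With $C=\kappa+1-\eta$, we get
\begin{equation}\label{eq:I1}
I(1)=\sum_{l\ne j}\frac{\eta_l}{C-\eta/\mu_{l,j}},
\end{equation}
provided that the denominators are positive. For $k=2$ this gives $I(1)=(1-\eta)/(2-2\eta)=1/2$.

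Let $k\ge3$, and write $q=k-1$. By~\eqref{eq:mu}, $\mu_{l,j}=\nu_0+\nu_1\eta_l$, where
\[
\nu_0=\frac{1-\alpha}{q}+\alpha\eta,\qquad\nu_1=\frac\alpha q>0 .
\]
We have $\nu_0\ge\frac34\eta$. Indeed, $\nu_0=\frac14+\frac\eta2$ for $k=3$, and $\alpha\ge\frac56$ for $k\ge4$. Since $C\ge K\ge\frac53$, it follows that $C\nu_0>\eta$. Hence the denominators in~\eqref{eq:I1} are positive, and the function
\[
\psi(x)=\frac{x}{C-\eta/(\nu_0+\nu_1x)}=\frac xC+\frac\eta C\cdot\frac{x}{(C\nu_0-\eta)+C\nu_1x}
\]
is concave for $x\ge0$. By Jensen's inequality,
\[
I(1)=\sum_{l\ne j}\psi(\eta_l)\le q\,\psi\Big(\frac{1-\eta}q\Big)=\frac{1-\eta}{C-\chi(\eta)},
\qquad\text{where }\ \chi(\eta)=\frac{\eta}{\nu_0+\nu_1(1-\eta)/q}.
\]
Substituting $\alpha(q-1)=(q^2-k)/q$, we find
\[
\nu_0+\nu_1\frac{1-\eta}q=\frac1q+\frac{\alpha(q-1)(k\eta-1)}{q^2}=\frac{k\big(1+(q^2-k)\eta\big)}{q^3},
\qquad\text{so}\qquad
\chi(\eta)=\frac{q^3\eta}{k\big(1+(q^2-k)\eta\big)} .
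\]
Since $q^2>k$, the function $\chi$ is concave. At $\eta=1/k$ it has value $q/k$ and derivative $k/q$. Bounding $\chi$ by this tangent and using $K=1+q/k$, we get
\[
C-\chi(\eta)\ \ge\ K+1-\eta-\frac qk-\frac kq\Big(\eta-\frac1k\Big)=(1-\eta)\Big(1+\frac kq\Big).
\]
Therefore $I(1)\le q/(q+k)=(K-1)/K$.

\paragraph{Step 2: General $p$.}
We claim that
\begin{equation}\label{eq:interp}
I(p)\le\frac{1-p^2}{\kappa+1}+p^2I(1).
\end{equation}
Let $\omega_l=1-(1-\xi)^{1/\sigma_{l,j}}$, and split $b^{(p)}=U^{(p)}+V^{(p)}$, where
\[
U^{(p)}(\xi)=(1-p\eta)(1-p\xi)^{-\eta},\qquad
V^{(p)}(\xi)=p\,(1-p\xi)^{-\eta}\sum_{l\ne j}\eta_l\big[(1-p\omega_l)^{\eta_l-1}-1\big].
\]
Each bracket is nonnegative, is convex in $p$, and vanishes at $p=0$. The factor $(1-p\xi)^{-\eta}$ increases with $p$. Hence $V^{(p)}\le p^2V^{(1)}$ on $[0,1)$.

For the first part, convexity in $p$ gives $(1-p\xi)^{-\eta}\le1-p+p(1-\xi)^{-\eta}$. Let $\beta=\eta/(\kappa+1-\eta)$. Then $\beta\le\eta$ and $(\kappa+1)\int_0^1(1-\xi)^{\kappa-\eta}d\xi=1+\beta$. Thus
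\begin{align*}
(\kappa+1)\int_0^1(1-\xi)^\kappa U^{(p)}\,d\xi
&\le(1-p\eta)(1+p\beta)=1-p(\eta-\beta)-p^2\eta\beta\\
&\le1-p^2(\eta-\beta)-p^2\eta\beta\\
&=1-p^2+p^2(1-\eta)(1+\beta).
\end{align*}
Since $(1-\eta)(1+\beta)$ is the value of the left side at $p=1$, adding the two parts proves~\eqref{eq:interp}.

For $k=2$ we have $1/(\kappa+1)=1/2$. For $k\ge3$ we have $1/(K+1)\le(K-1)/K$, because $K\ge5/3$ implies $K^2-K-1\ge0$. So~\eqref{eq:interp} and Step 1 give~\eqref{eq:I}.

\paragraph{Step 3: From $I$ to $J$.}
Let $\varphi$ be a positive probability density on $(0,1)$, with tail $\Psi(\xi)=\int_\xi^1\varphi$. Write $J_j=\int_0^1\varphi\cdot(e^{-H_j}/\varphi)$. Jensen's inequality and integration by parts give
\begin{equation}\label{eq:jensen}
\ln J_j\ \ge\ -\int_0^1\varphi\ln\varphi-\int_0^1\varphi H_j\ =\ -\int_0^1\varphi\ln\varphi-\int_0^1\Psi\,b_j .
\end{equation}

For $k\ge3$, take $\varphi(\xi)=K(1-\xi)^{K-1}$. Then $\Psi(\xi)=(1-\xi)^K$ and $-\int\varphi\ln\varphi=-\ln K+(K-1)/K$. By~\eqref{eq:I}, $\ln J_j\ge-\ln K$.

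For $k=2$, take $\varphi(\xi)=e^{-\xi}/\rho_2$. Then $-\int\varphi\ln\varphi=\ln\rho_2+\int\xi\varphi=\ln\rho_2+\int\Psi$. By~\eqref{eq:jensen}, it suffices to show that $\int\Psi\,(b_j-1)\le0$. The function $\Psi$ is convex and vanishes at $1$, so $\Psi(\xi)/(1-\xi)$ is positive and nonincreasing. The function $b_j-1$ is nondecreasing. Chebyshev's integral inequality for the density $2(1-\xi)$ gives
\[
2\int_0^1\Psi\,(b_j-1)\ \le\ \Big(2\int_0^1\Psi\Big)\big(2I(p)-1\big)\ \le\ 0,
\]
where the last step is~\eqref{eq:I}. In both cases $J_j\ge\rho_k$. \qed

\section{Proof of Lemma~\ref{lem:regret}: Regret of the Frank--Wolfe steps}\label{app:regret}

Let
\[
\Phi_\tau(\bx)=\ip{\widehat\bG^1+\dots+\widehat\bG^\tau}{\bx}-\frac\lambda2\|\bx-\bx^1\|_2^2 .
\]
Let $\bu^\tau$ maximize $\Phi_\tau$ over $\cP$, and put $\gamma_\tau=\Phi_\tau(\bu^\tau)-\Phi_\tau(\bx^\tau)$. Note that $\bu^0=\bx^1$ and $\gamma_1\le LD$.

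The choice of $\bv^\tau$ and concavity give $\ip{\nabla\Phi_\tau(\bx^\tau)}{\bv^\tau-\bx^\tau}\ge\gamma_\tau$. Since $\lambda\delta^2D^2/2=LD$, we get
\[
\Phi_\tau(\bx^{\tau+1})\ge\Phi_\tau(\bx^\tau)+\delta\gamma_\tau-LD .
\]
Adding the next linear term changes the difference between the values at two points of $\cP$ by at most $LD$. Hence $\gamma_{\tau+1}\le(1-\delta)\gamma_\tau+2LD$, and by induction $\gamma_\tau\le2LD/\delta$. Strong concavity now gives $\|\bu^\tau-\bx^\tau\|_2^2\le2\gamma_\tau/\lambda\le2\delta D^2$. Therefore
\[
\Phi_\tau(\bu^\tau)-\Phi_{\tau-1}(\bu^{\tau-1})\le\ip{\widehat\bG^\tau}{\bu^\tau}\le\ip{\widehat\bG^\tau}{\bx^\tau}+LD\sqrt{2\delta}.
\]
We sum over $\tau$ and use $\Phi_0(\bu^0)=0$ and $\Phi_T(\bu^T)\ge\Phi_T(\bx^\star)$. This gives
\[
\frac1T\sum_{\tau=1}^T\ip{\widehat\bG^\tau}{\bx^\star-\bx^\tau}
\le LD\sqrt{2\delta}+\frac{\lambda D^2}{2T}
\le(\sqrt2+1)LD\sqrt\delta=\frac{4+2\sqrt2}{9}\,\eps M<\eps M .
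\]
This proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:round}: Rounding with label-dependent costs}\label{app:round}

We use randomized swap rounding~\cite{CVZ10}. Given a point $\mathbf p$ of a matroid polytope, it returns in polynomial time a random independent set $S$ such that
\begin{itemize}
\item $\Pr[X\subseteq S]\le\prod_{i\in X}p_i$ for every $X\subseteq[n]$, and
\item for every submodular function $g$, the expectation $\E g(S)$ is at least the multilinear extension of $g$ at $\mathbf p$.
\end{itemize}

A constraint with budget zero has only zero costs, so we may scale all budgets to $1$. All costs are then at most $\theta=\theta(d,\eps)$. Apply swap rounding with $p_i=(1-\eps)\sum_jx_{i,j}$. Give each $i\in S$ an independent label, choosing $j$ with probability proportional to $x_{i,j}$. Call the resulting labeling $\tilde\bs$. We return $\tilde\bs$ if it is feasible, and $\zero$ otherwise.

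\paragraph{Value before the feasibility test.}
Let $g(S)$ be the expected value of $f$ when a fixed set $S$ is labeled in this way. It is an average of submodular functions, and its multilinear extension at $\mathbf p$ is $F((1-\eps)\bx)$. Hence $\E f(\tilde\bs)\ge(1-\eps)F(\bx)$.

\paragraph{Concentration of the costs.}
Fix $r$, and let $Y_r=\ip{\mathbf w^r}{\one_{\tilde\bs}}$ and $\zeta=\eps/\theta\ge1$. Let $1+a_i$ be the expectation of $\exp(\zeta w^r_{i,j})$ over the random label $j$ of element $i$. Then $a_i\ge0$, and convexity of the exponential gives $\sum_ip_ia_i\le(1-\eps)(e^\eps-1)/\theta$. Expanding the product and using the first property of swap rounding, we get
\[
\E e^{\zeta Y_r}=\E\prod_{i\in S}(1+a_i)\le\prod_i(1+p_ia_i)\le\exp\Big(\frac{(1-\eps)(e^\eps-1)}\theta\Big).
\]
Since $(1-\eps)e^\eps\le1-\eps^2/2$, it follows that $\E e^{\zeta(Y_r-1)}\le e^{-\eps^2/(2\theta)}=\eps/(3d^2)$.

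\paragraph{Loss from infeasible outcomes.}
The labeling $\tilde\bs$ is infeasible only if $Y=\max_rY_r>1$. In that case, scan its pairs and cut them into groups, starting a new group whenever the next pair would exceed a budget. Each group is a feasible labeling. Each group except the last has cost more than $1-\theta\ge1/2$ in some constraint. So there are at most $1+2\sum_rY_r\le3dY$ groups, and subadditivity gives $f(\tilde\bs)\le3dY\cdot\OPT$. For $Y>1$ we have $Y\le e^{\zeta(Y-1)}\le\sum_re^{\zeta(Y_r-1)}$. The expected value lost in the feasibility test is therefore at most
\[
3d\cdot d\cdot\frac{\eps}{3d^2}\cdot\OPT=\eps\,\OPT .
\]
This proves the lemma. \qed

\end{document}
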